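\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}

\title[Representations of closures of full groups]{Unitary representations and property (T) for closures of full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

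\begin{document}

\begin{abstract}
Let $\varphi$ be a minimal homeomorphism of the Cantor space and let $G$ be the closure of its full group, that is, the Polish group of all homeomorphisms preserving every $\varphi$-invariant probability measure. We determine all irreducible unitary representations of $G$ and show that $G$ is of type I. We deduce that $G$ has Kazhdan's property (T) if and only if the set of ergodic measures of $\varphi$ is closed. The results apply in particular to the group of homeomorphisms of $\{0,1\}^\N$ that preserve the coin-tossing measure.
\end{abstract}

\maketitle

\section{Introduction}

Polish groups that are not locally compact have no Haar measure and no general representation theory, yet the unitary duals of several important ones can be computed. Lieberman \cite{Lie} did so for the infinite symmetric group, and Tsankov \cite{Tsa} for all Roelcke precompact non-archimedean groups, among them the group $\Homeo(X)$ of homeomorphisms of the Cantor space. The irreducible representations of these groups are induced from finite-dimensional representations of open subgroups. For the group $\Aut(X,\mu)$ of measure-preserving transformations, the answer is quite different: all irreducible representations occur in tensor powers of $L^2(X,\mu)$ (see Neretin \cite[Chapter~8]{Ner}).

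This paper solves the classification problem for the groups that preserve both the topology and the measures. Fix a minimal homeomorphism $\varphi$ of the Cantor space $X$. Let $K$ be the simplex of $\varphi$-invariant Borel probability measures, let $\partial K$ be the set of ergodic ones, and put
\[
  G=\{g\in\Homeo(X): g_*\mu=\mu\text{ for all }\mu\in K\}.
\]
We give $G$ the topology of pointwise convergence on the algebra of clopen sets, and all representations are assumed to be continuous. By a theorem of Glasner and Weiss \cite{GW1}, $G$ is the closure in $\Homeo(X)$ of the full group of $\varphi$. These groups were studied by Ibarluc\'ia and Melleray \cite{IM}, and Melleray \cite{Mel} recently found among them a counterexample to the unique ergodicity problem of Angel, Kechris, and Lyons. They are never Roelcke precompact, even locally. As far as we know, the unitary dual of $G$ had not been determined for any $\varphi$.

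Here is the list of irreducible representations. Let $P$ be a finite partition of $X$ into non-empty clopen sets and let $G_P$ be the subgroup of $G$ that preserves each atom of $P$. For $a\in P$ and $\mu\in\partial K$, write $L^2_0(a,\mu)$ for the space of functions in $L^2(\mu)$ that vanish outside $a$ and have integral $0$. Let $\lambda$ assign a Young diagram to each pair $(a,\mu)\in P\times\partial K$, with only finitely many diagrams non-empty, and set
\[
  \rho_\lambda=\bigotimes_{(a,\mu)}\mathbb S_{\lambda(a,\mu)}\big(L^2_0(a,\mu)\big),
\]
where $\mathbb S$ denotes the Schur functor on Hilbert spaces. The group
\[
  N_\lambda=\{g\in G: gP=P\text{ and }\lambda(ga,\mu)=\lambda(a,\mu)\text{ for all }a,\mu\}
\]
acts naturally on this tensor product. Given also an irreducible representation $\chi$ of the finite group $N_\lambda/G_P$, define
\[
  \pi(P,\lambda,\chi)=\Ind_{N_\lambda}^G(\rho_\lambda\otimes\chi).
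\]
Call a finite measure on $X^n$ \emph{multi-invariant} if it is invariant under $\varphi$ acting on each coordinate separately.

\begin{theorem}\label{th:dual}
Let $\varphi$ and $G$ be as above.
\begin{enumerate}
\item\label{i:embed} Every unitary representation of $G$ embeds in a direct sum of representations of the form $\ell^2(G/G_P)\otimes L^2(X^n,\nu)$, where $n\geq 0$ and $\nu$ is multi-invariant.
\item\label{i:irr} The representations $\pi(P,\lambda,\chi)$ are irreducible, and every irreducible representation of $G$ is equivalent to one of them. Two of them are equivalent exactly when their parameters are conjugate under $G$.
\item\label{i:typeI} $G$ is of type I.
\end{enumerate}
\end{theorem}

\begin{cor}\label{c:discrete}
Every unitary representation of $G$ is a direct sum of irreducible ones if and only if $\varphi$ has at most countably many ergodic measures.
\end{cor}

The first step of the proof is an orthogonality theorem. For oligomorphic groups, Jahel and Tsankov \cite[Proposition~3.2]{JT} showed that the spaces of vectors fixed by the stabilizers of two algebraically closed sets are orthogonal over the space attached to their intersection. Barritault, Jahel, and Joseph \cite{BJJ} call a property of this kind \emph{dissociation}, and they use it to classify the representations of isometry groups of countable Urysohn spaces. For our groups, the property already fails in $L^2(X,\mu)$. We show that it becomes true if fixed vectors are replaced by vectors that are almost fixed by elements of small support (Theorem~\ref{th:orth}).

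The second step is to approximate by finite symmetric groups, in the manner of Vershik and Kerov \cite{VK}. The closest result that we know here is due to Dudko and Medynets \cite{DM}, who expressed the characters of certain inductive limits of products of symmetric groups in terms of products of ergodic measures.

Our second topic is property (T). Recall that a topological group has this property if there are a compact set $Z$ and $\eps>0$ such that every unitary representation containing a unit vector $\xi$ with $\sup_{g\in Z}\nm{g\xi-\xi}<\eps$ has a non-zero invariant vector. Such a $Z$ is called a \emph{Kazhdan set}. Evans and Tsankov \cite{ET} proved property (T) for oligomorphic groups, and Ibarluc\'ia \cite{Iba} for all Roelcke precompact Polish groups. On the other hand, Glasner and Weiss \cite{GW2} showed that property (T) forces the ergodic measures of every action on a compact space to form a closed set. For our groups, this obstruction, applied to the single action $G\curvearrowright X$, is the only one.

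\begin{theorem}\label{th:T}
The following are equivalent:
\begin{enumerate}
\item\label{i:T1} $\partial K$ is closed in $K$;
\item\label{i:T2} $G$ has a Kazhdan set with two elements;
\item\label{i:T3} $G$ has property \emph{(T)}.
\end{enumerate}
\end{theorem}

In particular, $G$ has property (T) whenever $\varphi$ has finitely many ergodic measures. Since every metrizable Choquet simplex arises as $K$ \cite{Dow}, groups without property (T) occur as well.

Section~\ref{s:prelim} collects the facts about Cantor systems that we need. Section~\ref{s:orth} contains the orthogonality theorem. Theorem~\ref{th:dual} and its corollary are proved in Section~\ref{s:dual}, and Theorem~\ref{th:T} in Section~\ref{s:T}. We end with some examples in Section~\ref{s:ex}.

\section{Preliminaries from Cantor dynamics}\label{s:prelim}

A \emph{partition} always means a finite partition of $X$ into non-empty clopen sets. We write $R\leq P$ if $P$ refines $R$, and denote the join and meet for this order by $P\vee Q$ and $P\wedge Q$. The groups $G_P$ form a basis of neighborhoods of the identity. We put $N_P=\{g\in G:gP=P\}$; it contains $G_P$ as a normal subgroup of finite index.

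The \emph{size} of a clopen set $a$ is $|a|=\max_{\mu\in K}\mu(a)$. If $a$ is non-empty, minimality implies that $\min_{\mu\in K}\mu(a)>0$ and that $a$ has non-empty clopen subsets of arbitrarily small size. We write $a\sim b$ if $\mu(a)=\mu(b)$ for all $\mu\in K$.

\begin{fact}[{\cite[Lemma~2.5 and Proposition~2.6]{GW1}}]\label{f:GW}
Let $a$ and $b$ be clopen sets.
\begin{enumerate}
\item\label{i:GW1} If $\mu(a)<\mu(b)$ for all $\mu\in K$, then $a\sim a'$ for some clopen $a'\subseteq b$.
\item\label{i:GW2} If $a\sim b$, then $ga=b$ for some $g\in G$.
\end{enumerate}
\end{fact}

A homeomorphism between clopen sets is \emph{admissible} if it preserves every $\mu\in K$. Admissible maps can be restricted, composed, inverted, and glued along finitely many clopen pieces, and there is one from $a$ onto $b$ whenever $a\sim b$.

Let $G_P(t)$ be the set of elements of $G_P$ that are the identity outside some clopen set of size at most $t$. This set is symmetric, and
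\[
  G_P(s)G_P(t)\subseteq G_P(s+t),\qquad gG_P(t)g^{-1}=G_{gP}(t).
\]

\begin{lemma}\label{l:basic}
Let $P$ and $R$ be partitions.
\begin{enumerate}
\item\label{i:ext} An admissible map $h\colon a\to b$ with $h(a\cap p)=b\cap p$ for all $p\in P$ extends to an element of $G_P$ that is the identity outside $a\cup b$.
\item\label{i:swap} If $P\not\leq R$, there are $g_k\in G_R(1/k)$ such that the partitions $g_kP$ are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i:ext} For each $p\in P$, we have $(b\setminus a)\cap p\sim(a\setminus b)\cap p$. Glue $h$ with admissible maps between these sets and with the identity.

\ref{i:swap} Some $r\in R$ meets two distinct atoms $p,p'\in P$. By Fact~\ref{f:GW}, there is $g_k\in G_R(1/k)$ that exchanges a non-empty clopen subset of $r\cap p$ with one of $r\cap p'$ and fixes all other points. Then $0<|g_kp\mathbin\triangle p|\leq 1/k$, so $g_kp$ takes infinitely many values. Hence so does $g_kP$, and we pass to a subsequence.
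\end{proof}

A \emph{Kakutani--Rokhlin partition} is a partition of the form $\{\varphi^ib_j: j\in J,\ 0\leq i<h_j\}$. Its atoms are called \emph{levels}, the sets $C_j=\bigcup_{i<h_j}\varphi^ib_j$ are its \emph{columns}, and the $h_j$ are their \emph{heights}. We fix a sequence $(T_k)$ of such partitions whose least heights tend to infinity and such that every partition is refined by $T_k$ for all large $k$ (see \cite{HPS}). The index $k$ is often omitted from the notation for objects attached to $T_k$.

Let $W_k\cong\prod_j\Sym(h_j)$ be the subgroup of $G$ consisting of the maps that permute the levels within each column, acting on each level by a power of $\varphi$. Choose a point $x_j\in b_j$ for each $j$ and let
\[
  L_j=\{\varphi^ix_j:0\leq i<h_j\},\qquad L=\bigcup_jL_j.
\]
The group $W_k$ permutes $L$ as it permutes the levels. Let $m_j$ be the uniform probability measure on $L_j$. Fix an enumeration $(c_i)$ of the clopen sets, use the metric $\sum_i2^{-i}|\mu(c_i)-\mu'(c_i)|$ on probability measures, and let $\bar m_j$ be a point of $K$ nearest to $m_j$. Limits of uniform measures on long orbit segments are invariant, so
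\begin{equation}\label{eq:near}
  \max_j|m_j(a)-\bar m_j(a)|\to0\quad\text{as }k\to\infty,\text{ for every clopen }a.
\end{equation}
If $a$ is a union of levels and $\mu\in K$, then
\begin{equation}\label{eq:cols}
  \mu(a)=\sum_j\mu(C_j)\,m_j(a).
\end{equation}
Consequently,
\begin{equation}\label{eq:bary}
  \sum_j\mu(C_j)\,\bar m_j\to\mu\quad\text{uniformly in }\mu\in K.
\end{equation}

Let $A,B\geq P$ be partitions. A \emph{field of couplings of $A$ and $B$ over $P$} is a continuous map $\mu\mapsto\kappa^\mu$ from $K$ to the non-negative $A\times B$ matrices such that
\[
  \sum_b\kappa^\mu(a,b)=\mu(a),\qquad\sum_a\kappa^\mu(a,b)=\mu(b),
\]
and $\kappa^\mu(a,b)=0$ unless $a$ and $b$ lie in the same atom of $P$. An example is the \emph{independent field}, given by $\kappa^\mu(a,b)=\mu(a)\mu(b)/\mu(p)$ for $a,b\subseteq p\in P$.

\begin{lemma}\label{l:coupling}
For every such field $\kappa$, there are $w_k\in W_k\cap G_P$ such that, for all $a\in A$ and $b\in B$:
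\begin{enumerate}
\item\label{i:c1} $\max_j|m_j(w_ka\cap b)-\kappa^{\bar m_j}(a,b)|\to0$;
\item\label{i:c2} $\mu(w_ka\cap b)\to\kappa^\mu(a,b)$ for every $\mu\in\partial K$;
\item\label{i:c3} if $\kappa$ is affine, then $\mu(w_ka\cap b)\to\kappa^\mu(a,b)$ uniformly in $\mu\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T_k$ refines $A$ and $B$. By \eqref{eq:near}, there are $\delta_k\to0$ such that $(1-\delta_k)\bar m_j(c)\leq m_j(c)$ for all $j$ and all atoms $c$ of $A$ or $B$. So there is a partial injection of the levels of column $j$ that, for all $a$ and $b$, sends exactly $\lfloor(1-\delta_k)h_j\kappa^{\bar m_j}(a,b)\rfloor$ levels from $a$ into $b$. It respects the atoms of $P$ and is defined on all but $o(h_j)$ levels, uniformly in $j$. Extend it to a permutation of the column that respects $P$. This defines $w_k$ and proves \ref{i:c1}.

By \eqref{eq:cols}, we have, uniformly in $\mu\in K$,
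\[
  \mu(w_ka\cap b)=\sum_j\mu(C_j)\,\kappa^{\bar m_j}(a,b)+o(1).
\]
Together with \eqref{eq:bary}, this gives \ref{i:c3}. Also by \eqref{eq:bary}, every limit point of the probability measures $\sum_j\mu(C_j)\delta_{\bar m_j}$ on $K$ has barycenter $\mu$. If $\mu$ is extreme, such a limit point must be $\delta_\mu$, and \ref{i:c2} follows.
\end{proof}

\begin{lemma}\label{l:approx}
Let $P\leq Q$ and $g\in G_P$. There are $w_k\in W_k\cap G_P$ and $t_k\to0$ such that $g\in G_P(t_k)\,w_k\,G_Q$ and $\max_jm_j(w_kq\mathbin\triangle gq)\to0$ for every $q\in Q$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:coupling} to $A=Q$, $B=gQ$, and the affine field whose only non-zero entries are $\kappa^\mu(q,gq)=\mu(q)$. Part \ref{i:c1} gives the last assertion. By part \ref{i:c3}, the size $t_k$ of the set $d_k=X\setminus\bigcup_q(w_kq\cap gq)$ tends to $0$.

The sets $w_kq\setminus gq$ are pairwise disjoint with union $d_k$, and so are the sets $gq\setminus w_kq$. Moreover, $w_kq\setminus gq\sim gq\setminus w_kq$, and both sets lie in the same atom of $P$. Gluing admissible maps gives $u_k\in G_P(t_k)$ with $u_kw_kq=gq$ for all $q\in Q$.
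\end{proof}

Finally, let $\nu$ be a multi-invariant measure on $X^n$. Write $\mu_x\in\partial K$ for the ergodic measure for which the point $x$ is generic; it exists for almost every $x$ with respect to any invariant measure. Applying the ergodic theorem in each coordinate gives $\nu=\int\mu_{x_1}\otimes\dots\otimes\mu_{x_n}\,d\nu(x)$, and this is the ergodic decomposition of $\nu$ for the action of $\Z^n$. Each component is $G$-invariant. Thus there is a finite measure $\theta$ on $(\partial K)^n$ such that, as representations of $G$,
\begin{equation}\label{eq:disint}
  L^2(X^n,\nu)=\int^\oplus L^2(\mu_1)\otimes\dots\otimes L^2(\mu_n)\,d\theta(\mu_1,\dots,\mu_n).
\end{equation}
In particular, $\Z^n$-invariant functions are $G$-invariant modulo $\nu$. Conversely, every finite measure $\theta$ on $(\partial K)^n$ arises in this way.

\section{Tame vectors and an orthogonality theorem}\label{s:orth}

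Let $G$ act on a Hilbert space $\cH$ by a unitary representation. We denote by $E_P$ the projection onto the $G_P$-fixed vectors. As $E_P\xi$ lies in the closed convex hull of $G_P\xi$, continuity implies that $E_P\to1$ strongly as $P$ becomes finer.

We say that $\xi\in\cH$ is \emph{$P$-tame} if
\[
  \omega_\xi^P(t)=\sup_{g\in G_P(t)}\nm{g\xi-\xi}
\]
tends to $0$ with $t$. The $P$-tame vectors form a closed subspace $\cH_P$ that contains the $G_P$-fixed vectors; let $e_P$ be the projection onto it. Note that $g\cH_P=\cH_{gP}$, that $\cH_R\subseteq\cH_P$ for $R\leq P$, and that $\bigcup_P\cH_P$ is dense. A representation of $G_P$ or of $N_P$ is \emph{tame} if all of its vectors are $P$-tame. The representations $L^2(\mu)$ for $\mu\in K$ are tame, and so are their tensor products.

\begin{theorem}\label{th:orth}
In every unitary representation of $G$, we have $e_Pe_Q=e_{P\wedge Q}$ for all partitions $P$ and $Q$.
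\end{theorem}

The next lemma is the main point. Its proof moves the support of a small element around $X$, one piece at a time, and uses the law of large numbers for exchangeable vectors to show that each move has little effect on a matrix coefficient.

\begin{lemma}\label{l:move}
Let $\xi\in\cH_P$, $\eta\in\cH_Q$, and $R=P\wedge Q$. Then
\[
  \lim_{t\to0}\ \sup_{g\in G_R(t)}|\ip{g\xi,\eta}-\ip{\xi,\eta}|=0.
\]
\end{lemma}

\begin{proof}
Assume that $\nm\xi,\nm\eta\leq1$ and put $\omega=\max(\omega_\xi^P,\omega_\eta^Q)$. Call the atoms of $P\vee Q$ \emph{cells}. Let $s$ be their number and let $\gamma>0$ be a lower bound for their measures, valid for all $\mu\in K$. Two cells are \emph{adjacent} if they lie in a common atom of $P$ or of $Q$. The atoms of $R$ are the unions of the connected components of this graph.

Fix $n\geq1$ and $t>0$ with $(2n+1)t<\gamma$. Let $g\in G_R$ be the identity outside a clopen set $c$ of size at most $t$, and let $c_1,\dots,c_r$ be the non-empty intersections of $c$ with cells. A \emph{placement} is an admissible map $u$ with domain $c$ such that each $u(c_i)$ is contained in a single cell, lying in the same atom of $R$ as $c_i$. The tuple of these cells is the \emph{position} of $u$. By Fact~\ref{f:GW}, every tuple of cells lying in the required atoms of $R$ is the position of some placement. Let $g_u\in G$ be equal to $ugu^{-1}$ on $u(c)$ and to the identity elsewhere, and put
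\[
  F(u)=\ip{g_u\xi,\eta}.
\]

If $u$ and $v$ have the same position, then by Lemma~\ref{l:basic}\,\ref{i:ext}, $vu^{-1}$ extends to some $w\in G_{P\vee Q}(2t)$. As $g_v=wg_uw^{-1}$, we obtain
\begin{equation}\label{eq:same}
  |F(u)-F(v)|\leq2\omega(2t).
\end{equation}

Next, consider two positions that differ only in the $i$-th entry, where they have cells $D$ and $D'$ contained in the same atom of $P$. By the choice of $t$ and Fact~\ref{f:GW}, there are placements $u_1,\dots,u_{2n}$ that agree on $c\setminus c_i$ and send $c_i$ to pairwise disjoint sets, such that $u_1,\dots,u_n$ have the first position and $u_{n+1},\dots,u_{2n}$ have the second. For $l\neq l'$, the union of $u_lu_1^{-1}$ and $u_{l'}u_2^{-1}$ is an admissible map that respects $P$. It extends to some $w\in G_P(4t)$, which conjugates $g_{u_1}$ to $g_{u_l}$ and $g_{u_2}$ to $g_{u_{l'}}$. Hence
\[
  |\ip{g_{u_l}\xi,g_{u_{l'}}\xi}-\ip{g_{u_1}\xi,g_{u_2}\xi}|\leq2\omega(4t).
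\]
Let $\eps_l=1$ for $l\leq n$ and $\eps_l=-1$ for $l>n$. Since $\sum_{l\neq l'}\eps_l\eps_{l'}=-2n$, expanding the square gives
\[
  \Big\lVert\frac1n\sum_l\eps_l\,g_{u_l}\xi\Big\rVert^2\leq\frac4n+8\omega(4t).
\]
Take the inner product with $\eta$ and use \eqref{eq:same}. It follows that the values of $F$ at any two placements with the given positions differ by at most
\[
  \delta=\big(4/n+8\omega(4t)\big)^{1/2}+4\omega(4t).
\]
The same bound holds if $D$ and $D'$ lie in one atom of $Q$: write $F(u)=\ip{\xi,g_u^{-1}\eta}$ and apply the argument to $g^{-1}$ and $\eta$.

The inclusion $c\to X$ is a placement at which $F$ takes the value $\ip{g\xi,\eta}$. After at most $s^2$ changes of position of the two kinds above, we reach a placement $u$ that sends all pieces $c_i$ lying in the same atom of $R$ into the same cell. As $g\in G_R$, we then have $g_u\in G_{P\vee Q}(t)$, so $|F(u)-\ip{\xi,\eta}|\leq\omega(t)$. Therefore
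\[
  |\ip{g\xi,\eta}-\ip{\xi,\eta}|\leq s^2\delta+\omega(t).
\]
This bound does not depend on $g$. Let $t\to0$ and then $n\to\infty$.
\end{proof}

\begin{lemma}\label{l:convex}
For all $\xi\in\cH$ and $t>0$, the vector $e_R\xi$ belongs to the closed convex hull $\mathcal C_t$ of $G_R(t)\xi$.
\end{lemma}

\begin{proof}
The set $\mathcal C=\bigcap_{t>0}\mathcal C_t$ is closed, convex, and contains $\xi$. Let $\xi_0$ be its element of least norm. Suppose that $g_k\in G_R(t_k)$ with $t_k\to0$. As $g_k\mathcal C_t\subseteq\mathcal C_{t+t_k}$, every weak limit point of $(g_k\xi_0)$ lies in $\mathcal C$. It has norm at most $\nm{\xi_0}$, so it equals $\xi_0$. Thus $g_k\xi_0\to\xi_0$ weakly, and hence in norm. This shows that $\xi_0\in\cH_R$.

If $\zeta\in\cH_R$, then $|\ip{\xi'-\xi,\zeta}|\leq\nm\xi\,\omega_\zeta^R(t)$ for all $\xi'\in\mathcal C_t$. So $\xi_0-\xi\perp\cH_R$, and $\xi_0=e_R\xi$.
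\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:orth}]
Let $R=P\wedge Q$. By the two lemmas, $\ip{\xi,\eta}=\ip{e_R\xi,\eta}$ for all $\xi\in\cH_P$ and $\eta\in\cH_Q$. Thus $e_Qe_P=e_Qe_Re_P=e_R$, and we take adjoints.
\end{proof}

Let $\cH_P^\circ$ be the orthogonal complement of $\sum_{R<P}\cH_R$ in $\cH_P$. It carries a tame representation of $N_P$, which we denote by $\sigma_P$.

\begin{cor}\label{c:induced}
\begin{enumerate}
\item\label{i:ind1} Every unitary representation $\pi$ of $G$ is equivalent to the sum $\bigoplus_P\Ind_{N_P}^G\sigma_P$, where $P$ runs over representatives of the $G$-orbits of partitions. Intertwiners between two representations of $G$ correspond, by restriction, to bounded families of intertwiners between their components $\sigma_P$.
\item\label{i:ind2} If $\sigma$ is a tame representation of $N_P$ and $\pi=\Ind_{N_P}^G\sigma$, then $\sigma_P=\sigma$, and $\sigma_Q=0$ for all $Q$ outside the orbit of $P$.
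\end{enumerate}
\end{cor}

\begin{proof}
\ref{i:ind1} Let $P\neq Q$. By symmetry, assume that $P\wedge Q<P$. For $\xi\in\cH_P^\circ$, Theorem~\ref{th:orth} gives $e_Q\xi=e_{P\wedge Q}\xi=0$. So the spaces $\cH_P^\circ$ are pairwise orthogonal. By induction on the number of atoms, $\cH_P=\bigoplus_{R\leq P}\cH_R^\circ$, and therefore $\cH=\bigoplus_P\cH_P^\circ$. Both assertions follow, because $g\cH_P^\circ=\cH_{gP}^\circ$ and because intertwiners and their adjoints preserve $P$-tameness.

\ref{i:ind2} Write the space of $\pi$ as $\bigoplus_{P'\in G\cdot P}V_{P'}$, where $V_P$ is the space of $\sigma$. Then $V_{P'}\subseteq\cH_{P'}$. Let $\xi\in\cH_R$ and $P'\not\leq R$. Take $g_k\in G_R(1/k)$ with the $g_kP'$ pairwise distinct, as in Lemma~\ref{l:basic}\,\ref{i:swap}. The component of $g_k\xi$ in $V_{g_kP'}$ has norm $\nm{\xi_{P'}}$, while that of $\xi$ tends to $0$. As $g_k\xi\to\xi$, we get $\xi_{P'}=0$. Hence $\cH_R=\bigoplus_{P'\leq R}V_{P'}$ for every $R$, which gives the claim.
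\end{proof}

\section{Tensor representations and the unitary dual}\label{s:dual}

By Corollary~\ref{c:induced}, it remains to understand tame representations. We fix a partition $P$ for this section.

We use two classical facts about the irreducible representation $V_\alpha$ of $\Sym(N)$ with Young diagram $\alpha$ and first row $\alpha_1$ (see \cite{FH}). First, by the branching rule, $V_\alpha$ has a non-zero vector fixed by the pointwise stabilizer of $N-\alpha_1$ points. Second, the sum of all transpositions acts on $V_\alpha$ as the scalar
\begin{equation}\label{eq:content}
  \sum_i\sum_{l=1}^{\alpha_i}(l-i)\ \leq\ \sum_i\frac{\alpha_i(\alpha_i-1)}2\ \leq\ \frac{N(\alpha_1-1)}2.
\end{equation}

\begin{prop}\label{p:tensor}
Every tame representation of $G_P$ embeds in a direct sum of representations $L^2(X^n,\nu)$ with $\nu$ multi-invariant.
\end{prop}

\begin{proof}
Every non-zero subrepresentation contains a unit vector fixed by $G_Q$ for some $Q\geq P$. By Zorn's lemma, it suffices to treat the cyclic representation generated by such a vector $\xi$. We will show that its positive definite function is a matrix coefficient of a direct sum of the required form.

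Let $k$ be large enough that $T_k$ refines $Q$, and put $W=W_k\cap G_P$. Then $W=\prod_I\Sym(I)$, where $I$ runs over the non-empty sets $L_j\cap p$ with $p\in P$. Write $N_I$ for the cardinality of $I$. Define the \emph{depth} of an irreducible representation $\bigotimes_IV_{\alpha^I}$ of $W$ to be $\sum_I(N_I-\alpha_1^I)$. Let $\xi=\sum_n\xi_{k,n}$ be the orthogonal decomposition of $\xi$ according to depth.

\smallskip
\emph{Step 1: large depths contribute little.} Fix $t>0$ and consider the central elements
\[
  M_I=\frac12\Big(1+\frac1{N_I^2}\sum_{x,y\in I}(x\ y)\Big),\qquad M=\prod_IM_I^{\lceil tN_I\rceil}
\]
of the group algebra of $W$, where $(x\ x)=1$. By \eqref{eq:content}, $M_I$ acts on $V_\alpha$ as a scalar between $0$ and $1-(N_I-\alpha_1)/(2N_I)$. So $M$ acts in depth $n$ by scalars in $[0,e^{-tn/2}]$. On the other hand, $M$ is an average of elements that move at most $2th_j+O(1)$ levels of column $j$, with a constant depending only on $P$. For large $k$, these elements lie in $G_P(3t)$ by \eqref{eq:cols}. Hence, for such $k$ and all $N$,
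\[
  (1-e^{-tN/2})\sum_{n\geq N}\nm{\xi_{k,n}}^2\leq\ip{\xi-M\xi,\xi}\leq\omega_\xi^P(3t).
\]
As $t$ was arbitrary, we conclude that
\begin{equation}\label{eq:tight}
  \lim_{N\to\infty}\limsup_{k\to\infty}\sum_{n\geq N}\nm{\xi_{k,n}}^2=0.
\end{equation}

\smallskip
\emph{Step 2: a fixed depth.} Let $L^{(n)}\subseteq X^n$ be the set of injective $n$-tuples from $L$. By Frobenius reciprocity, every irreducible representation of depth $n$ embeds in $\ell^2(L^{(n)})$. So the span of $W\xi_{k,n}$ embeds isometrically and equivariantly in $\ell^2(L^{(n)};\ell^2)$. Let $F$ be the image of $\xi_{k,n}$.

For $x\in L^{(n)}$, let $j(x)$ be the tuple of columns containing its entries. Regard $Q^n$ as a partition of $X^n$ into boxes and let $Q(x)$ be the box containing $x$. Since $F$ is invariant under $W\cap G_Q$, it has the form
\[
  F(x)=v\big(j(x),Q(x)\big).
\]
By \eqref{eq:near}, there is $\gamma>0$ with the following property: for fixed $n$ and all large $k$, every box contains a proportion at least $\gamma^n$ of every fiber of the map $x\mapsto j(x)$. In particular, $v$ is defined on all pairs. For boxes $a,b\in Q^n$, define a complex measure on $X^n$ by
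\[
  \nu_{k,n}^{ab}=\sum_{x\in L^{(n)}}\ip{v(j(x),a),v(j(x),b)}\,\delta_x.
\]
These are the entries of a measure with values in the positive semidefinite matrices. Its trace has total mass at most $\gamma^{-n}\nm F^2\leq\gamma^{-n}$. Thus each $\nu_{k,n}^{ab}$ is a linear combination of the uniform probability measures on the fibers of $j$, with coefficients whose absolute values sum to at most $\gamma^{-n}$. As $W$ preserves the columns, we have
\begin{equation}\label{eq:finite}
  \ip{w\xi_{k,n},\xi_{k,n}}=\sum_{a,b\in Q^n}\nu_{k,n}^{ab}(wa\cap b)\quad\text{for }w\in W.
\end{equation}

\smallskip
\emph{Step 3: passing to the limit.} Along a subsequence of $k$, every $\nu_{k,n}^{ab}$ converges weak* to a measure $\nu_n^{ab}$. The heights tend to infinity, so applying $\varphi$ in one coordinate changes the uniform measure on a fiber of $j$ by $o(1)$ in total variation, uniformly over the fibers. Hence each $\nu_n^{ab}$ is multi-invariant.

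Let $g\in G_P$ and take $w_k$ as in Lemma~\ref{l:approx}. Since $\xi$ is $P$-tame and fixed by $G_Q$, we have $\ip{w_k\xi,\xi}\to\ip{g\xi,\xi}$. By the last assertion of that lemma, replacing $w_ka$ by $ga$ in \eqref{eq:finite} causes an error $o(1)$ for each fixed $n$. The sets $ga\cap b$ are clopen, so \eqref{eq:tight} and \eqref{eq:finite} yield
\begin{equation}\label{eq:pd}
  \ip{g\xi,\xi}=\sum_{n\geq0}\ \sum_{a,b\in Q^n}\nu_n^{ab}(ga\cap b).
\end{equation}

Put $\nu_n=\sum_a\nu_n^{aa}$. The matrix of densities $(d\nu_n^{ab}/d\nu_n)_{a,b}$ is positive semidefinite of trace $1$. It is $\Z^n$-invariant, and hence $G$-invariant, modulo $\nu_n$. Its square root provides bounded $G$-invariant functions $v_n^a\colon X^n\to\C^{Q^n}$ with $d\nu_n^{ab}=\ip{v_n^a,v_n^b}\,d\nu_n$. Set
\[
  F_n=\sum_a\mathbf 1_a\,v_n^a\in L^2(X^n,\nu_n)\otimes\C^{Q^n}.
\]
Then \eqref{eq:pd} says that $\ip{g\xi,\xi}=\sum_n\ip{gF_n,F_n}$ for all $g\in G_P$. So $\xi\mapsto(F_n)_n$ extends to an isometric intertwiner.
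\end{proof}

Next we exhibit some operators in the von Neumann algebras generated by these representations. Let $E_Q^\mu$ be the conditional expectation of $L^2(\mu)$ onto the $Q$-measurable functions. If $\kappa$ is a field of couplings of $Q$ and $Q$ over $P$, let $A_\kappa^\mu$ be the operator on $L^2(\mu)$ determined by
\[
  A_\kappa^\mu=E_Q^\mu A_\kappa^\mu E_Q^\mu,\qquad\ip{A_\kappa^\mu\mathbf 1_q,\mathbf 1_{q'}}=\kappa^\mu(q,q').
\]
For the independent field, $A_\kappa^\mu=E_P^\mu$.

\begin{lemma}\label{l:ops}
In any direct sum of representations of the form \eqref{eq:disint}:
\begin{enumerate}
\item\label{i:op1} $E_Q$ acts on the fiber over $(\mu_1,\dots,\mu_n)$ as $\bigotimes_iE_Q^{\mu_i}$;
\item\label{i:op2} for $\kappa$ as above, the operator acting on each such fiber as $\bigotimes_iA_\kappa^{\mu_i}$ belongs to the von Neumann algebra generated by $G_P$.
\end{enumerate}
\end{lemma}

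\begin{proof}
Write $\mathbb E_Q$ and $\mathbb A_\kappa$ for the two operators defined fiberwise in the statement. Lemma~\ref{l:coupling}\,\ref{i:c2} gives $w_k\in G_P$ with $E_Q^\mu w_kE_Q^\mu\to A_\kappa^\mu$ for all $\mu\in\partial K$. By dominated convergence,
\begin{equation}\label{eq:strong}
  \mathbb E_Qw_k\mathbb E_Q\to\mathbb A_\kappa\quad\text{strongly}.
\end{equation}

The range of $\mathbb E_Q$ is fixed by $G_Q$. Conversely, let $f$ be fixed by $G_Q$ and let $Q'\geq Q$. Apply \eqref{eq:strong} to the independent field of couplings of $Q'$ and $Q'$ over $Q$. We get $w_k\in G_Q$ such that
\[
  \nm{\mathbb E_Qf-f}=\lim_k\nm{\mathbb E_{Q'}w_k\mathbb E_{Q'}f-f}\leq2\nm{\mathbb E_{Q'}f-f}.
\]
The right-hand side tends to $0$ as $Q'$ becomes finer. This proves \ref{i:op1}. For $Q\geq P$, the projection $E_Q$ lies in the von Neumann algebra generated by $G_P$, so \ref{i:op2} follows from \ref{i:op1} and \eqref{eq:strong}.
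\end{proof}

\begin{lemma}\label{l:SW}
The representations $\rho_\lambda$ of $G_P$ are irreducible and pairwise inequivalent.
\end{lemma}

\begin{proof}
Let $S$ be a finite subset of $P\times\partial K$, with elements written $s=(a_s,\mu_s)$. For $\mathbf n\in\N^S$, put $U_{\mathbf n}=\bigotimes_sL^2_0(a_s,\mu_s)^{\otimes n_s}$. Let $\mathcal M$ be the von Neumann algebra generated by $G_P$ on a finite direct sum of spaces $U_{\mathbf n}$ with distinct $\mathbf n$. By the Schur--Weyl decomposition, it suffices to show that $\mathcal M$ contains every operator on a single summand $U_{\mathbf n}$ that commutes with $\prod_s\Sym(n_s)$.

Fix $Q\geq P$. For each $s$, let $B_s$ be a real operator on the finite-dimensional space of $Q$-measurable functions in $L^2_0(a_s,\mu_s)$, extended by $0$ to $L^2(\mu_s)$. The matrix $\beta_s(q,q')=\ip{B_s\mathbf 1_q,\mathbf 1_{q'}}$ has zero row and column sums, and vanishes unless $q,q'\subseteq a_s$. Choose a continuous real function $f_s$ on $K$ that equals $1$ at $\mu_s$ and $0$ at the other measures occurring in $S$. If $\kappa_0$ is the independent field over $P$, then
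\[
  \kappa^\mu=\kappa_0^\mu+\sum_st_sf_s(\mu)\beta_s
\]
is a field of couplings for all sufficiently small real numbers $t_s$. The operator $A_\kappa^{\mu_s}$ restricts to $t_sB_s$ on $L^2_0(a_s,\mu_s)$. By Lemma~\ref{l:ops}, $\mathcal M$ contains $\bigoplus_{\mathbf n}\bigotimes_s(t_sB_s)^{\otimes n_s}$.

Comparing coefficients of monomials in the $t_s$, we see that $\mathcal M$ contains each operator $\bigotimes_sB_s^{\otimes n_s}$, acting on its summand alone. By polarization, these operators span the commutant of $\prod_s\Sym(n_s)$ on $E_QU_{\mathbf n}$. Letting $Q$ become finer completes the proof.
\end{proof}

\begin{prop}\label{p:tame}
Every tame representation of $N_P$ is of type I. The irreducible ones are the representations $\Ind_{N_\lambda}^{N_P}(\rho_\lambda\otimes\chi)$, and two of these are equivalent exactly when the pairs $(\lambda,\chi)$ are conjugate under $N_P$. If $\partial K$ is countable, every tame representation of $N_P$ is a direct sum of irreducible ones.
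\end{prop}

\begin{proof}
Put $L^2_P(\mu)=\bigoplus_{a\in P}L^2_0(a,\mu)$. For $z=(\mu_1,\dots,\mu_n)\in(\partial K)^n$ and a finite measure $\theta$ on $(\partial K)^n$, define representations of $N_P$ by
\[
  \tau_z=\ell^2(N_P/G_P)\otimes\bigotimes_iL^2_P(\mu_i),\qquad\tau_\theta=\int^\oplus\tau_z\,d\theta(z).
\]
The restriction of $\tau_z$ to $G_P$ is a finite sum of representations $\rho_\lambda$. By Lemma~\ref{l:SW}, $\tau_z$ has a finite-dimensional commutant.

Let $\sigma$ be a tame representation of $N_P$. It embeds in $\Ind_{G_P}^{N_P}(\sigma|_{G_P})$. Moreover, $G_P$ acts trivially on $L^2(\mu)\ominus L^2_P(\mu)$. Expanding the tensor product in \eqref{eq:disint} accordingly and using Proposition~\ref{p:tensor}, we see that $\sigma$ embeds in a direct sum of representations $\tau_\theta$. After reordering tensor factors, we may assume that each $\theta$ is concentrated on the tuples that are non-decreasing for a fixed Borel linear order on $\partial K$.

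We claim that $\tau_\theta(G_P)''$ then contains the diagonal algebra $L^\infty(\theta)$. Let $f\colon K\to[0,1]$ be continuous and let $Q\geq P$. Mixing the diagonal coupling of $Q$ with the independent field over $P$, with weights $f(\mu)$ and $1-f(\mu)$, gives a field $\kappa$ with
\[
  A_\kappa^\mu=f(\mu)E_Q^\mu+(1-f(\mu))E_P^\mu.
\]
On $L^2_P(\mu)$, this equals $f(\mu)E_Q^\mu$. Apply Lemma~\ref{l:ops} and let $Q$ become finer. We find that $\tau_\theta(G_P)''$ contains multiplication by $f(\mu_1)\cdots f(\mu_n)$. Countably many of these functions separate the non-decreasing tuples, so they generate $L^\infty(\theta)$. This proves the claim.

It follows that the commutant of $\tau_\theta$ is the direct integral of the commutants of the $\tau_z$ (apply \cite[Lemma~8.4.1]{Dix} to a countable dense subgroup of $N_P$). Hence $\tau_\theta$ is of type I. This property passes to direct sums and subrepresentations, so $\sigma$ is of type I. If $\partial K$ is countable, each $\tau_\theta$ is a direct sum of representations $\tau_z$, which gives the last assertion.

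Suppose that $\sigma$ is irreducible. Then it embeds in a single $\tau_\theta$. The algebra $L^\infty(\theta)$ is central in $\tau_\theta(N_P)''$, so it acts on $\sigma$ by scalars. Thus $\sigma$ embeds in $\tau_z$ for an atom $z$ of $\theta$, and $\sigma|_{G_P}$ is a finite sum of representations $\rho_\lambda$. By Lemma~\ref{l:SW}, the stabilizer in $N_P$ of the equivalence class of $\rho_\lambda$ is $N_\lambda$, and $\rho_\lambda$ extends to this group. The description of the irreducible representations is now given by Clifford's theorem for the normal subgroup $G_P$ of finite index. All representations on the list are tame because the $\rho_\lambda$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dual}]
By Corollary~\ref{c:induced}, every representation of $G$ embeds in a sum of representations induced from tame representations of the groups $G_P$. As $\Ind_{G_P}^GL^2(X^n,\nu)\cong\ell^2(G/G_P)\otimes L^2(X^n,\nu)$, Proposition~\ref{p:tensor} gives \ref{i:embed}.

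By the same corollary, the irreducible representations of $G$ are exactly the $\Ind_{N_P}^G\sigma$ with $\sigma$ tame and irreducible, and the pair $(P,\sigma)$ is determined up to conjugacy and equivalence. Moreover, the commutant of any representation of $G$ is the product of the commutants of its components $\sigma_P$. So \ref{i:irr} and \ref{i:typeI} follow from Proposition~\ref{p:tame} and induction in stages.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:discrete}]
If $\partial K$ is countable, use Corollary~\ref{c:induced} and Proposition~\ref{p:tame}. Otherwise, the Polish space $\partial K$ carries a non-atomic probability measure $\theta$. Take $P=\{X\}$ and $n=1$ in the proof of Proposition~\ref{p:tame}. That proof shows that $\tau_\theta$ has no irreducible subrepresentation.
\end{proof}

\section{Property (T)}\label{s:T}

The projections $E_P$ do not commute in general. However, if $\partial K$ is closed, two partitions can be put in a position where their projections almost commute, in all representations at once. As in \cite[Proposition~3.2]{JT}, the classification reduces this to a computation in explicit representations.

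\begin{lemma}\label{l:indep}
Suppose that $\partial K$ is closed. Let $A,B\geq R$ be partitions and let $0<\eps<1$. There is $u\in G_R$ such that
\[
  \nm{E_{uA}E_B-E_R}\leq\eps
\]
in every unitary representation of $G$.
\end{lemma}

\begin{proof}
As $K$ is a simplex with closed extreme boundary, every continuous function on $\partial K$ extends to a continuous affine function on $K$ (Bauer's theorem; see \cite[Section~II.4]{Alf}). Restrict the independent field of couplings of $A$ and $B$ over $R$ to $\partial K$, and extend its entries in this way. By the Krein--Milman theorem, the result is an affine field of couplings. Lemma~\ref{l:coupling}\,\ref{i:c3} now gives $u\in G_R$ for which the numbers
\[
  \frac{\mu(ua\cap b)-\mu(a)\mu(b)/\mu(r)}{\sqrt{\mu(a)\mu(b)}},\qquad a,b\subseteq r\in R,
\]
are as small as we wish, uniformly in $\mu\in\partial K$. These are the only possibly non-zero matrix entries, in the bases of normalized indicator functions, of the operator
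\[
  D^\mu=E_{uA}^\mu E_B^\mu-E_R^\mu=E_{uA}^\mu(1-E_R^\mu)E_B^\mu.
\]
So we can choose $u$ such that $\nm{D^\mu}\leq\eps$ for all $\mu\in\partial K$. As $\eps<1$, this implies that $uA\wedge B=R$.

Since $D^\mu E_R^\mu=E_R^\mu D^\mu=0$, the operator
\[
  \bigotimes_i(E_R^{\mu_i}+D^{\mu_i})-\bigotimes_iE_R^{\mu_i}
\]
is an orthogonal direct sum of tensor products, each having at least one factor $D^{\mu_i}$. Its norm is therefore at most $\eps$. By Lemma~\ref{l:ops}\,\ref{i:op1}, the desired inequality holds in every $L^2(X^n,\nu)$.

Now consider $\ell^2(G/G_P)\otimes L^2(X^n,\nu)$ and any partition $Q$. A coset $gG_P$ is fixed by $G_Q$ if $gP\leq Q$. Otherwise, its $G_Q$-orbit is infinite by Lemma~\ref{l:basic}\,\ref{i:swap}, and every $G_Q$-fixed vector vanishes on it. So $E_Q$ is the tensor product of multiplication by the indicator function of $\{gG_P:gP\leq Q\}$ with the projection $E_Q$ of $L^2(X^n,\nu)$. As $uA\wedge B=R$, the inequality holds in this representation too. It passes to direct sums and subrepresentations, and we conclude by Theorem~\ref{th:dual}\,\ref{i:embed}.
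\end{proof}

The back-and-forth construction below is an approximate version of the ones used to produce Kazhdan sets in \cite{ET} and \cite{Iba}.

\begin{proof}[Proof of Theorem~\ref{th:T}]
\ref{i:T1}$\Rightarrow$\ref{i:T2} Choose $\eps_k>0$ with $\eps=\sum_{k\geq0}\eps_k\leq1/25$. We construct partitions $\{X\}=Q_0\leq Q_1\leq\cdots$ and two elements $f_0,f_1\in G$. Before step $k$, each $f_i$ has been specified on the atoms of a partition $A\leq Q_k$. On these atoms it agrees with some $h\in G$, and it maps $A$ to a partition $B\leq Q_k$. Initially $A=B=\{X\}$.

Step $k$ extends $f_i$, where $i\equiv k\pmod2$. If $k\equiv i\pmod4$, it is a \emph{forward step}. By Lemma~\ref{l:indep}, there is $u\in G_B$ such that $B'=uhQ_k$ satisfies
\begin{equation}\label{eq:forward}
  \nm{E_{B'}E_{Q_k}-E_B}\leq\eps_k
\end{equation}
in every representation. Extend $f_i$ to $A'=Q_k$ so that it agrees with $uh$ on the atoms of $A'$. If $k\equiv i+2\pmod4$, it is a \emph{backward step}, and we do the same for $f_i^{-1}$. In that case $B'=Q_k$ and $\nm{E_{A'}E_{Q_k}-E_A}\leq\eps_k$. In both cases, choose $Q_{k+1}$ refining $A'$ and $B'$ such that the $k$-th clopen set is a union of its atoms. In the limit, each $f_i$ is an automorphism of the algebra of clopen sets that preserves every $\mu\in K$, and hence an element of $G$.

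Consider a representation without non-zero invariant vectors. The projections
\[
  \Pi_r=\sum_{k\equiv r\ (\mathrm{mod}\ 4)}(E_{Q_{k+1}}-E_{Q_k}),\qquad r=0,1,2,3,
\]
are pairwise orthogonal. Fix $i\in\{0,1\}$. For each $k\equiv i\pmod2$, put $a_k=E_{A'}-E_A$ and $b_k=E_{B'}-E_B$, using the partitions of step $k$. Then $\sum_ka_k=1$ and $f_ia_k=b_kf_ia_k$. At a forward step, $E_{Q_{k+1}}b_k=b_k$, and $\nm{E_{Q_k}b_k}\leq\eps_k$ by \eqref{eq:forward}. Hence $\nm{(1-\Pi_i)b_k}\leq\eps_k$. Similarly, at a backward step, $\nm{a_k(1-\Pi_{i+2})}\leq\eps_k$. Summing over $k$, we obtain
\begin{equation}\label{eq:pingpong}
  \nm{(1-\Pi_i)f_i(1-\Pi_{i+2})}\leq\eps.
\end{equation}

Let $\xi$ be a unit vector. For some $i\in\{0,1\}$, the numbers $x=\nm{\Pi_{i+2}\xi}$ and $y=\nm{\Pi_i\xi}$ satisfy $x^2+y^2\leq1/2$. By \eqref{eq:pingpong}, $\nm{(1-\Pi_i)f_i\xi}\leq x+\eps$. Therefore
\[
  \nm{f_i\xi-\xi}\geq\sqrt{1-y^2}-x-\eps\geq\sqrt{\tfrac12+x^2}-x-\eps\geq1-\frac1{\sqrt2}-\eps>\frac14,
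\]
where we used that $\sqrt{1/2+x^2}-x$ is decreasing and $x\leq1/\sqrt2$. So $\{f_0,f_1\}$ is a Kazhdan set.

\ref{i:T2}$\Rightarrow$\ref{i:T3} is immediate.

\ref{i:T3}$\Rightarrow$\ref{i:T1} This is the argument of \cite{GW2}. Suppose that ergodic measures $\mu_n$ converge to $\mu=(\mu'+\mu'')/2$, where $\mu',\mu''\in K$ are distinct. The density $d\mu'/d\mu$ is bounded, non-constant, and $G$-invariant. So $L^2_0(X,\mu)$ contains a $G$-invariant unit vector. Given $0<\delta<1$, choose a locally constant function $f$ at distance less than $\delta$ from it. Then
\[
  \nm{f-\textstyle\int f\,d\mu}_{L^2(\mu)}>1-\delta\quad\text{and}\quad\nm{gf-f}_{L^2(\mu)}<2\delta\ \text{ for all }g\in G.
\]
If $Z\subseteq G$ is compact, the set $\{gf:g\in Z\}$ is finite. So for large $n$, the same inequalities hold with $\mu_n$ in place of $\mu$, for all $g\in Z$. But $L^2_0(X,\mu_n)$ has no non-zero invariant vector, because $\varphi\in G$. As $\delta$ was arbitrary, $Z$ is not a Kazhdan set.
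\end{proof}

\section{Examples and coarse boundedness}\label{s:ex}

\subsection{Examples}

\subsubsection{One measure}
If $\varphi$ is uniquely ergodic, then $G=\Homeo(X,\mu)$. The measures that arise are Akin's good measures \cite{Aki}; the dyadic odometer gives the coin-tossing measure on $\{0,1\}^\N$. In this case, $G$ has a countable unitary dual, every representation is a direct sum of irreducible ones, and $G$ has property (T). The parameter $\lambda$ is simply a Young diagram for each atom of $P$. Taking $P=\{X\}$ gives the restrictions of the tensor representations of $\Aut(X,\mu)$. Taking all diagrams empty gives representations of the kind found in \cite{Tsa} for $\Homeo(X)$.

\subsubsection{Infinitely many measures}
By Downarowicz's theorem \cite{Dow}, $K$ can be any metrizable Choquet simplex. If $K$ is the simplex of probability measures on $[0,1]$, then $G$ has property (T), but some of its representations have no irreducible subrepresentation. If $\partial K$ is a sequence $\mu_0,\mu_1,\dots$ converging to $(\mu_0+\mu_1)/2$, then the unitary dual is countable and every representation is a direct sum of irreducible ones, but property (T) fails. For the Poulsen simplex, both properties fail. Thus all four combinations occur.

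\subsection{Coarse boundedness}

No open subgroup of $G$ is Roelcke precompact. Indeed, for $P<Q$, the proof of Lemma~\ref{l:basic}\,\ref{i:swap} gives $q\in Q$ such that $|gq\mathbin\triangle q|$ takes infinitely many values on $G_P$, and this number depends only on the double coset $G_QgG_Q$. However, $G$ has the weaker property of being \emph{coarsely bounded} in the sense of Rosendal \cite{Ros}, which is the following statement.

\begin{prop}
For every partition $P$, there are a finite set $F\subseteq G$ and $n\in\N$ such that $G=(FG_P)^n$.
\end{prop}

\begin{proof}
Write $G(t)$ for $G_{\{X\}}(t)$. Using Fact~\ref{f:GW} and Lemma~\ref{l:basic}\,\ref{i:ext}, choose non-empty clopen sets $a_p\subseteq p$ for $p\in P$ and an element $f\in G$ that moves all of them into a single atom of $P$. Let $0<t<\min_{p,\mu}\mu(a_p)$. If $g$ is the identity outside a clopen set $c$ with $|c|\leq t$, there is $u\in G_P$ with $u(c\cap p)\subseteq a_p$ for all $p$. Then $fug(fu)^{-1}\in G_P$. Hence $G(t)\subseteq G_Pf^{-1}G_PfG_P$.

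By Lemma~\ref{l:approx}, every $g\in G$ lies in $G(t)W_kG_P$ for all large $k$. Put $N=\lceil4/t\rceil$. A permutation of $h$ points is a product of fewer than $h$ transpositions, and hence of $N$ permutations that each move at most $2h/N+2$ points. So $W_k\subseteq G(t)^N$ for large $k$, and $G=G(t)^{N+1}G_P$.
\end{proof}

Thus, when $\partial K$ is not closed, $G$ is a coarsely bounded, non-archimedean Polish group of type I without property (T). In particular, Roelcke precompactness cannot be weakened to coarse boundedness in the theorems of \cite{ET} and \cite{Iba}, even for such groups.

\end{document}
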